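\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Nn}{\mathcal N}
\newcommand{\E}{\mathbb E}
\newcommand{\rt}{\mathrm t}
\newcommand{\rr}{\mathrm r}
\newcommand{\dd}{\,\mathrm d}
\begin{document}
\title{Energy-Efficient Interactive Beam-Alignment\\under Arbitrary Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Prior knowledge of the angles of departure and arrival (AoD/AoA) should lower the energy that a millimeter-wave link spends on beam-alignment. Under the sectored antenna model, Hussain and Michelusi found the minimum-energy protocol for the uniform prior, and gave only an upper bound for other priors. This paper removes the uniformity assumption. A converse is proved for finite frames in terms of the guesswork $G$ of the prior $f$ and of $H=(\int\sqrt f)^2$. For the uniform prior, it equals the known optimum. With $N$ slots, beams of any shape and probing energy $\phi$ per unit area, the minimum energy is shown to be $\phi G+\phi H/N+o(1/N)$ for every prior. A \emph{square-root fractional search} is optimal up to $O(N^{-2})$ when the prior is bounded above and below. With beams that factor between transmitter and receiver, the limit is still $\phi G$ for every prior. The coefficient of $1/N$ then increases, and it is found exactly for all independent priors with Lipschitz marginals and, with contiguous beams, for all Lipschitz log-concave priors. Finally, for bounded independent priors, decoupling the AoD and AoA searches is asymptotically optimal if and only if one marginal is uniform. Its loss can be arbitrarily large.
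\end{abstract}

\section{Introduction}
A millimeter-wave base-station (BS) and user-end (UE) must point narrow beams at each other before they can communicate efficiently. Finding the right directions takes slots and energy away from data communication. In a tracking system the two ends seldom start from scratch, since past frames and position information give a prior on the AoD/AoA that may be far from uniform.

Hussain and Michelusi \cite{HM} posed this trade-off as a control problem over a frame of $N$ slots, in which probing a set of angle pairs costs $\phi$ times its area. Their main result \cite[Theorems~3--4]{HM} solves the problem for the uniform prior on a region $\U_0$. The minimum energy is $v_0|\U_0|$, with $v_0$ given by a scalar recursion. It is attained by a fixed-length search that probes a prescribed fraction of the uncertainty region, one angle at a time. For other priors, they proved that a heuristic version of this search spends at most $v_0|\U_0|$ \cite[Theorem~5]{HM}. This guarantee does not depend on the shape of the prior, and it comes with no lower bound.

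To the best of our knowledge, the minimum energy for a non-uniform prior has remained open, even to leading order. \emph{We show that two functionals of the prior determine it: the guesswork $G$, and the exponential $H$ of the R\'enyi entropy of order $1/2$.} The quantity that replaces $v_0|\U_0|$ is
\begin{equation}\label{eq:intro}
\phi\,G+\left(v_0-\phi/2\right)H .
\end{equation}
For the uniform prior, $G=|\U_0|/2$ and $H=|\U_0|$, and \eqref{eq:intro} is the formula of \cite{HM}.

\subsection{Related Work}
The closest results for general priors are those of Khalili \emph{et al.} \cite{K20,K22}. In \cite{K20}, they bound the expected data beamwidth through the Shannon entropy, and show that optimal uncertainty regions are bands of the sorted prior. In \cite{K22}, they optimize contiguous beams under feedback delay. Both papers treat one angle, a fixed number of probes, and no probing energy. Detection errors are studied in \cite{HM18,Chiu}, and are not considered here.

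Several ideas used below come from other problems. Guesswork is due to Massey \cite{Massey}, and Ar{\i}kan \cite{Arikan} related it to the R\'enyi entropy. Polling groups of locations by decreasing probability, in a limited number of rounds, is the paging problem of Rose and Yates \cite{RY}. There, the search ends at the first positive answer and any group may be polled. The R\'enyi entropy also governs the expected size of the cells of a partition, as shown by Bunte and Lapidoth \cite{BL}. Bruno and Vaccaro \cite{BV} count queries of bounded size by cutting the search tree along one branch, and we use a similar decomposition. Companding and dithering are borrowed from quantization theory \cite{GN}.

\subsection{Contributions}
\begin{enumerate}
\item We prove that two-phase policies are optimal for every prior (Theorem~\ref{th:two}), and give a converse of the form \eqref{eq:intro} for finite $N$ (Theorem~\ref{th:conv}).
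\item We introduce a square-root fractional search (Theorem~\ref{th:sqrt}). With beams of any shape and a prior bounded above and below, it shows that \eqref{eq:intro} is the minimum energy up to $O(N^{-2})$. It is exactly optimal for a family of priors that includes the uniform one.
\item With no assumption on the prior, we prove that the minimum energy in the model of \cite{HM} tends to $\phi G$. With beams of any shape, it is $\phi G+\phi H/N+o(1/N)$ (Theorem~\ref{th:all}).
\item We find the exact coefficient of $1/N$ when the beams must factor between BS and UE, for broad classes of priors (Theorem~\ref{th:rect}). Without regularity, no rate of convergence holds (Proposition~\ref{pr:slow}).
\item We show that the structure found in \cite{HM} does not extend to all priors. Fixed length and greedy probing are not exactly optimal (Proposition~\ref{pr:ex}), and decoupling fails already at leading order (Theorem~\ref{th:dec}).
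\end{enumerate}

Secs.~\ref{sec:model} and \ref{sec:form} give the model and the optimization problem. Sec.~\ref{sec:2d} treats beams of any shape, Sec.~\ref{sec:rect} rectangular beams, and Sec.~\ref{sec:dec} decoupled policies. Sec.~\ref{sec:num} evaluates the results for a Gaussian prior, and Sec.~\ref{sec:concl} concludes. The longer proofs are in the Appendix.

\section{System Model}\label{sec:model}
We use the error-free sectored model of \cite{HM}. A frame has $N$ slots. The AoD/AoA pair $\theta=(\theta_\rt,\theta_\rr)$ is constant over the frame, and has a density $f>0$ on a bounded set $\U_0=\U_{\rt}\times\U_{\rr}$. We write $|\A|$ for the area of $\A$ and $P(\A)=\int_\A f$. Null sets are ignored, and suprema and infima of $f$ are essential. The \emph{dynamic range} of the prior is $K=\sup f/\inf f\in[1,\infty]$.

A \emph{2D beam} is any measurable set $\B\subseteq\U_0$. It is \emph{rectangular} if $\B=\B_\rt\times\B_\rr$ with measurable factors, which is the physical constraint in \cite{HM}. It is \emph{contiguous} if both factors are intervals. The uncertainty region $\U$ starts as $\U_0$, and each slot is used in one of two ways.

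{\bf\underline{Beam-Alignment}:} A beacon on $\B$ costs $\phi|\B|$, where $\phi>0$ is called $\phi_s$ in \cite{HM}. The UE returns ACK if $\theta\in\B$, and NACK otherwise. The region becomes $\U\cap\B$ or $\U\setminus\B$, respectively.

{\bf\underline{Data Communication}:} Sending at rate $R$ with outage probability $\epsilon\in(0,1)$ requires a beam with $P(\B|\U)\ge1-\epsilon$, and costs
\[
\frac{\psi_d(R)\,|\B|}{\bar F^{-1}\big((1-\epsilon)/P(\B|\U)\big)} .
\]
Here $\psi_d(R)$ is a positive multiple of $2^{R/W_{\rm tot}}-1$, $W_{\rm tot}$ is the bandwidth, and $\bar F^{-1}$ is the inverse complementary distribution function of the channel gain, with $0<\bar F^{-1}(1-\epsilon)<\infty$. The region $\U$ is unchanged. The rates used in a frame must sum to $NR_{\min}>0$.

\section{Problem Formulation}\label{sec:form}
Let $E_N^{\rm 2D}\le E_N^{\rm rec}\le E_N^{\rm con}$ be the infimum of the expected energy per frame over all policies with 2D, rectangular and contiguous beams. Dividing by the frame duration gives the power. In asymptotic statements, $N\to\infty$ with all other parameters fixed, including the slot duration. Error terms may depend on the prior, but not on the policy.

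As in \cite{HM}, let $q^*$ maximize $q\bar F^{-1}(q)$ over $[1-\epsilon,1]$. Set $\kappa=(1-\epsilon)/(q^*\bar F^{-1}(q^*))$ and $\phi_d=\kappa\psi_d$. The least cost of a data slot is $\phi_d(R)W(\U)$, where
\[
W(\U)=\inf_{\B}\frac{|\B|}{\kappa\bar F^{-1}\big((1-\epsilon)/P(\B|\U)\big)}
\]
and $\B$ ranges over the allowed beams. Since $\kappa\bar F^{-1}((1-\epsilon)/p)\le p$ for $p\in[1-\epsilon,1]$,
\begin{equation}\label{eq:Wlow}
W(\U)\ge\inf_{\B:\,P(\B|\U)\ge1-\epsilon}\frac{|\B|}{P(\B|\U)}\ge\frac{P(\U)}{\sup_\U f}.
\end{equation}
Covering the most likely fraction $(1-\epsilon)/q^*$ of $\U$ gives $W(\U)\le|\U|$ for 2D beams. The same holds for rectangular beams when $\U$ is rectangular, by taking the fraction along one angle. Finally, let
\[
\Gamma_k=(N-k)\,\phi_d\Big(\frac{NR_{\min}}{N-k}\Big),\qquad 0\le k<N .
\]
By convexity, $\Gamma_k$ is non-decreasing in $k$. Note that $\Gamma_0=N\phi_d(R_{\min})$.

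A \emph{two-phase} policy aligns for a possibly random number of slots, and then sends at constant rate. The next theorem extends \cite[Theorem~2]{HM}. It needs a new case distinction, because for a non-uniform prior a probe can increase the expected value of $W$.

\begin{theorem}\label{th:two}
For every prior and each beam class, it suffices to consider two-phase policies. Hence the minimum energy is $V_0(\U_0)$, where
\begin{equation}\label{eq:dp}
V_k(\U)=\min\Big\{\Gamma_kP(\U)W(\U),\ \inf_\B\big[\phi|\B|P(\U)+V_{k+1}(\U\cap\B)+V_{k+1}(\U\setminus\B)\big]\Big\},
\end{equation}
and only the first option is available for $k=N-1$.
\end{theorem}
\begin{proof}
Suppose that $n$ slots remain and that their rates must sum to $D$. Let $\Gamma(n,D)=n\phi_d(D/n)$, with $\Gamma(0,0)=0$ and $\Gamma(0,D)=\infty$ for $D>0$. This function is non-increasing in $n$, and convexity gives $\phi_d(R)+\Gamma(n-1,D-R)\ge\Gamma(n,D)$.

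We use induction on $n$. If the first slot aligns, the induction hypothesis applies to both outcomes. Otherwise, the first slot sends at some rate $R$, and we may take the continuation to be two-phase. Say that it aligns for $L$ slots, at expected cost $A$, and ends in the region $\U'$. The total cost is at least
\[
\phi_d(R)W(\U)+A+\E\big[\Gamma(n-1-L,D-R)W(\U')\big].
\]
If $\E W(\U')\le W(\U)$, this is at least $A+\E[\Gamma(n-L,D)W(\U')]$, the cost of running the same search first. If $\E W(\U')>W(\U)$, it is at least $\Gamma(n,D)W(\U)$, the cost of not aligning at all.
\end{proof}

A policy is thus a binary tree of regions, in which a leaf $\ell$ at depth $k$ pays $\Gamma_kP(\ell)W(\ell)$. Writing $f'=f(\theta')$, we define
\[
G(\A)=\frac12\iint_{\A\times\A}\min\{f,f'\},\qquad S(\A)=\int_\A\sqrt f,\qquad G=G(\U_0),\qquad H=S(\U_0)^2 .
\]
The \emph{guesswork} $G$ is the expected area visited before reaching $\theta$, when points are visited by decreasing density. We write $G[g]$ for the guesswork of another density $g$. For disjoint sets, the \emph{inversion cost} of visiting $\A$ before $\A'$ is
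\[
I(\A,\A')=\int_{\theta\in\A}\int_{\theta'\in\A'}(f'-f)^+\ \ge0 .
\]

\begin{lemma}\label{lem:basic}
For disjoint sets $\A,\A'$,
\begin{align}
|\A|P(\A')&=G(\A\cup\A')-G(\A)-G(\A')+I(\A,\A'),\label{eq:split}\\
P(\A)|\A|-S(\A)^2&=\tfrac12\iint_{\A\times\A}(\sqrt f-\sqrt{f'})^2\ge0,\label{eq:cs}\\
\tfrac12P(\A)|\A|-G(\A)&=\tfrac14\iint_{\A\times\A}|f-f'|\ge0.\label{eq:gini}
\end{align}
\end{lemma}
\begin{proof}
Integrate $f'=\min\{f,f'\}+(f'-f)^+$, expand the square, and use $2\min\{f,f'\}=f+f'-|f-f'|$, respectively.
\end{proof}

\section{Arbitrary Prior with 2D Beams}\label{sec:2d}
In Sec.~\ref{s:conv}, we bound \eqref{eq:dp} from below. In Sec.~\ref{s:sqrt}, we give a policy that nearly meets the bound. In Sec.~\ref{s:long}, we drop all assumptions on the prior and let $N$ grow.

\subsection{A converse for finite frames}\label{s:conv}
For $\eta\Gamma_0\ge\phi/2$, define $r_k(\eta)$ by $r_{N-1}(\eta)=\eta\Gamma_{N-1}-\phi/2$ and
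\begin{equation}\label{eq:r}
r_k(\eta)=\min\Big\{\eta\Gamma_k-\frac\phi2,\ \frac{r_{k+1}(\eta)\,(r_{k+1}(\eta)+\phi)}{2r_{k+1}(\eta)+\phi}\Big\}.
\end{equation}
We write $r_k=r_k(1)$. Under the substitution $v_k=r_k+\phi/2$, \eqref{eq:r} becomes the recursion of \cite{HM}. We will use the elementary fact
\begin{equation}\label{eq:par}
\min_{\rho\in[0,1]}\big[(r+\phi)\rho^2+r(1-\rho)^2\big]=\frac{r(r+\phi)}{2r+\phi},\quad\text{attained at }\rho=\frac r{2r+\phi}.
\end{equation}

\begin{theorem}\label{th:conv}
(a) Suppose that $\eta\Gamma_0\ge\phi/2$, and that $W(\U)\ge\eta|\U|$ for all $\U\subseteq\U_0$. Then
\[
E_N^{\rm 2D}\ge\phi G+r_0(\eta)H .
\]
(b) Let $f$ be bounded, $\eta\Gamma_0\ge\phi$, and $\D=\{f\ge\eta\sup f\}$. Then
\[
E_N^{\rm 2D}\ge\phi\,[G-G(\U_0\setminus\D)]+r_0(\eta)S(\D)^2 .
\]
\end{theorem}
\begin{proof}
(a) We prove $V_k(\U)\ge\phi G(\U)+r_k(\eta)S(\U)^2$ by backward induction. By \eqref{eq:cs} and \eqref{eq:gini}, stopping costs at least
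\[
\eta\Gamma_kP(\U)|\U|\ge\phi G(\U)+(\eta\Gamma_k-\phi/2)S(\U)^2 .
\]
A probe splits $\U$ into $\A=\U\cap\B$ and $\A'=\U\setminus\B$. By \eqref{eq:split} and \eqref{eq:cs},
\[
|\B|P(\U)\ge|\A|P(\A)+|\A|P(\A')\ge S(\A)^2+G(\U)-G(\A)-G(\A').
\]
With $r=r_{k+1}(\eta)$, the second option in \eqref{eq:dp} therefore costs at least
\[
\phi G(\U)+(r+\phi)S(\A)^2+rS(\A')^2 .
\]
Since $S(\A)+S(\A')=S(\U)$, \eqref{eq:par} completes the induction.

(b) Repeat the argument with $S(\U\cap\D)$ in place of $S(\U)$, and with $G_\D(\U)=G(\U)-G(\U\setminus\D)$ in place of $G(\U)$. The probing step is unchanged, since $G_\D$ only omits some pairs from the double integral. For the stopping step, \eqref{eq:Wlow} gives $W(\U)\ge\eta|\U\cap\D|$, while $G_\D(\U)\le|\U\cap\D|\,[\frac12P(\U\cap\D)+P(\U\setminus\D)]$. As $\eta\Gamma_k\ge\phi$, stopping costs at least $\phi G_\D(\U)+(\eta\Gamma_k-\phi/2)S(\U\cap\D)^2$.
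\end{proof}

By \eqref{eq:Wlow}, $W(\U)\ge\eta|\U|$ always holds with $\eta=1/K$. For the uniform prior, part (a) thus gives exactly the optimum $v_0|\U_0|$ of \cite{HM}.

The value $\eta=1$ is valid well beyond that case. Consider Rayleigh fading without channel knowledge, where $\bar F^{-1}(q)\propto\ln(1/q)$. Let $\epsilon'=-\ln(1-\epsilon)$, and assume $K\epsilon'\le1$, so that $q^*=1-\epsilon$. A beam that leaves out a fraction $t$ of $\U$ has $P(\B|\U)\le1-t/K$. Hence $\epsilon'+\ln P(\B|\U)\le\epsilon'(1-t)$, which gives $W(\U)\ge|\U|$. For the value $\epsilon=0.01$ used in \cite{HM}, this covers every prior with $K\le99$.

\subsection{Near-optimality of square-root fractional search}\label{s:sqrt}
The proof of Theorem~\ref{th:conv} suggests probing the densest points first, and measuring fractions by $S$ instead of area. By Ryff's theorem \cite{Ryff}, there is a measure-preserving map $\tau:\U_0\to[0,|\U_0|]$ such that $f=f^*\circ\tau$ with $f^*$ non-increasing. A \emph{band} is the preimage of an interval under $\tau$.

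\begin{defi}[Square-root fractional search]
Let $\Gamma_0>\phi/2$. Let $L$ be the first $k$ with $r_k=\Gamma_k-\phi/2$, and let $\rho_k=r_{k+1}/(2r_{k+1}+\phi)$. In each slot $k<L$, probe the initial part $\B$ of the current band $\U$ for which $S(\B)=\rho_kS(\U)$. Send data from slot $L$ on.
\end{defi}

The length $L$ and the fractions $\rho_k$ are those of \cite{HM}. If $f$ depends on one angle only, then so can $\tau$, and all these beams are rectangular.

\begin{theorem}\label{th:sqrt}
If $K<\infty$, square-root fractional search spends at most
\[
\phi G+r_0H+c\,(\sqrt K-1)\,r_0^2H,\qquad c=\frac2{3\phi}+\frac{r_L+\phi}{2r_L^2},
\]
and $c\le4/\phi$ when $\Gamma_0\ge\phi$.
\end{theorem}
\begin{proof}
Each beam is denser than the rest of its region, so all inversion costs vanish. We sum \eqref{eq:split} over the tree and use $W(\ell)\le|\ell|$. The energy is at most
\[
\phi G+\phi\sum_\B P(\B)|\B|+\sum_\ell\Big[r_LP(\ell)|\ell|+\phi\big(\tfrac12P(\ell)|\ell|-G(\ell)\big)\Big],
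\]
where $\B$ runs over the alignment beams and $\ell$ over the leaves. By \eqref{eq:par} and induction, $\phi\sum_\B S(\B)^2+r_L\sum_\ell S(\ell)^2=r_0H$.

For a band $\A$, let $d(\A)=(\sup_\A f/\inf_\A f)^{1/2}-1$. On $\A\times\A$, we have $(\sqrt f-\sqrt{f'})^2\le d(\A)\sqrt{ff'}$ and $|f-f'|\le2d(\A)\sqrt{ff'}$. So \eqref{eq:cs} and \eqref{eq:gini} are each at most $d(\A)S(\A)^2/2$, and the energy exceeds $\phi G+r_0H$ by at most
\begin{equation}\label{eq:gap}
\frac\phi2\sum_\B d(\B)S(\B)^2+\frac{r_L+\phi}2\sum_\ell d(\ell)S(\ell)^2 .
\end{equation}
Disjoint bands satisfy $\prod(1+d)\le\sqrt K$, and hence $\sum d\le\sqrt K-1$.

Since $r_k=(r_{k+1}+\phi)\rho_k=r_{k+1}(1-\rho_k)$ for $k<L$, the product of $r_k$ and the $S$-mass of the current region never increases along a path. Moreover, $S(\ell)\le r_0\sqrt H/r_L$ and $S(\B)\le r_0\sqrt H/\phi$. As $\rho_k<1/2$, a beam preceded by exactly $i$ ACKs has $S(\B)\le2^{-i}r_0\sqrt H/\phi$. For each $i$ these beams are disjoint, and so are the leaves. Summing \eqref{eq:gap} with $\sum_{i\ge0}4^{-i}=4/3$ gives the bound. If $\Gamma_0\ge\phi$, then $r_L\ge\phi/2$ and $c\le11/(3\phi)$.
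\end{proof}

The gap \eqref{eq:gap} vanishes if $f$ is constant on each of the $L+1$ bands cut out along the all-NACK branch. For such step priors, the policy is exactly optimal whenever $\eta=1$ is valid. To compare the two bounds in general, we need the size of $r_0$.

\begin{lemma}\label{lem:r}
Fix $\eta>0$. For large $N$ and all $k$, $N-k-O(\sqrt N)\le\phi/r_k(\eta)\le N-k$. If $\eta\le1$, then also $r_0-r_0(\eta)=O(N^{-2})$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:r}.
\end{proof}

Theorem~\ref{th:conv}(a) with $\eta=1/K$ and Theorem~\ref{th:sqrt} now give the following.

\begin{corollary}
If $K<\infty$, then $E_N^{\rm 2D}=\phi G+(v_0-\phi/2)H+O(N^{-2})$, and square-root fractional search is optimal up to $O(N^{-2})$.
\end{corollary}

One might hope that some fixed-length or \emph{greedy} policy, meaning one that always probes a densest part of $\U$, is exactly optimal for every prior. This is false.

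\begin{proposition}\label{pr:ex}
There is an instance with $N=3$, and a prior that depends on the AoD only, in which every fixed-length policy and every greedy policy is strictly suboptimal.
\end{proposition}
\begin{proof}
Take $R_{\min}=2W_{\rm tot}$, so that $(\Gamma_0,\Gamma_1,\Gamma_2)\propto(9,14,63)$. Let the prior consist of three strips, with densities proportional to $t^2,1,t^{-2}$ and areas proportional to $1/t,2,t$. Take Rayleigh fading with $\epsilon$ so small that $\eta=1$ is valid. Up to a common factor, a leaf holding fractions $\alpha_1,\alpha_2,\alpha_3$ of the strips has, for $t\ge1$,
\[
P(\ell)|\ell|\ge\alpha_1^2+4\alpha_2^2+\alpha_3^2+t\sum_{i<j}\alpha_i\alpha_j .
\]
If the data cost stays bounded as $t\to\infty$, then in the limit each leaf lies in one strip. So there are three or four leaves. Four leaves, as any fixed-length policy then has, cost at least $63(1+2+1)=252$. A greedy tree with three leaves has the middle strip at depth two, and costs at least $63\cdot4=252$.

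Now probe the middle strip, stop on ACK, and separate the other two strips on NACK. The data cost is $14\cdot4+63\cdot2=182$. It remains to fix a large $t$, and then a small $\phi$.
\end{proof}

\subsection{Long frames with no assumption on the prior}\label{s:long}
The remaining results rest on two lemmas. For a partition of $\U_0$ into cells $\C_j$, we write $x_j=|\C_j|$ and $p_j=P(\C_j)$, and let $\bar f$ equal $p_j/x_j$ on $\C_j$.

\begin{lemma}\label{lem:sweep}
Let $\U_0$ be partitioned into at most $N-N^{2/3}$ cells, each an allowed 2D or rectangular beam. Then some policy in that class spends at most
\[
\phi G[\bar f]+(\phi+o(1))\sum_jx_jp_j ,
\]
uniformly over partitions. For contiguous beams, the same holds with $x_jp_j$ replaced by $x_j^2\sup_{\C_j}f$.
\end{lemma}
\begin{proof}
We first recall the argument of \cite[Theorem~5]{HM}, which gives $V_k(\U)\le(\phi/2+r_k)P(\U)|\U|$ for an allowed set $\U$. Probe a fraction $\rho=r_{k+1}/(2r_{k+1}+\phi)\le1/2$ of $\U$, chosen with conditional probability at least $\rho$. In the rectangular case, take the fraction along one angle. By induction, the cost divided by $P(\U)|\U|$ is at most $\phi\rho+(\phi/2+r_{k+1})(\rho^2+(1-\rho)^2)$. This equals $\phi/2$ plus the second term in \eqref{eq:r}.

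For contiguous beams, probe an end piece of $\U$, and send data on the whole leaf. The same induction gives $V_k(\U)\le(\phi/2+r_k(c_0))|\U|^2\sup_\U f$, with $c_0=1/(\kappa\bar F^{-1}(1-\epsilon))$.

Now probe the cells by decreasing $\bar f$ until an ACK arrives. This costs $\phi\sum_{i\le j}x_ip_j=\phi G[\bar f]+\frac\phi2\sum_jx_jp_j$. At least $N^{2/3}$ slots remain, so by Lemma~\ref{lem:r} the rest of the frame costs at most $(\phi/2+o(1))\sum_jx_jp_j$, or its contiguous analogue.
\end{proof}

For the converse, take any two-phase policy. Let $\B_1,\dots,\B_n$, with $n<N$, be its beams along the all-NACK branch, and let $\Nn_j=\U_0\setminus(\B_1\cup\dots\cup\B_j)$. The \emph{cells of the policy} are $\C_j=\B_j\cap\Nn_{j-1}$ for $j\le n$, and $\C_{n+1}=\Nn_n$. Its overlap and inversion costs are
\[
\Omega=\sum_{j\le n}(|\B_j|-x_j)P(\Nn_{j-1}),\qquad I=\sum_{i<j}I(\C_i,\C_j).
\]
Summing \eqref{eq:split} gives
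\begin{equation}\label{eq:GI}
G+I=\sum_{i<j}x_ip_j+\sum_jG(\C_j).
\end{equation}

\begin{lemma}\label{lem:spine}
Let $E$ be the energy of the policy.

(a) For every prior, there is a set $\Z$ with $|\Z|=o(1)$ such that
\[
E/\phi\ge G+\sum_jS(\C_j\setminus\Z)^2-o(1/N).
\]

(b) If $f$ is bounded, then $E/\phi\ge G+\Omega+I+\sum_jx_jp_j-o(1/N)$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:spine}.
\end{proof}

\begin{theorem}\label{th:all}
For every prior,
\[
E_N^{\rm 2D}=\phi G+\frac{\phi H}N+o\Big(\frac1N\Big),\qquad\lim_{N\to\infty}E_N^{\rm rec}=\phi G .
\]
If $f$ depends on one angle only, the first formula also holds for $E_N^{\rm rec}$.
\end{theorem}
\begin{proof}
A policy has at most $N$ cells. By Cauchy--Schwarz, $\sum_jS(\C_j\setminus\Z)^2\ge S(\U_0\setminus\Z)^2/N=(H-o(1))/N$. Lemma~\ref{lem:spine}(a) then gives both lower bounds.

For the 2D upper bound, fix $\delta>0$, and let $s=\sqrt f+\delta$ and $Y=\int s$. Cut $\U_0$ into $n=\lfloor N-N^{2/3}\rfloor$ bands of equal $s$-mass. Then $x_j=Y/(n\bar s)\le Y/(n\delta)$, where $\bar s$ is the mean of $s$ on the band. As the mesh vanishes, $\|f-\bar f\|_1\to0$ and $\bar s\to s$ almost everywhere. There are no inversions, so \eqref{eq:GI} and \eqref{eq:gini} give
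\[
G[\bar f]-G=\sum_j\big(\tfrac12x_jp_j-G(\C_j)\big)\le\tfrac12\max_jx_j\,\|f-\bar f\|_1=o(1/N).
\]
By dominated convergence, $n\sum_jx_jp_j=Y\int f/\bar s\to Y\int f/s\le(\sqrt H+\delta|\U_0|)\sqrt H$. We apply Lemma~\ref{lem:sweep} and let $\delta\to0$. If $f$ depends on one angle only, all beams in this policy can be taken to restrict that angle only.

For rectangular beams and a general prior, apply Lemma~\ref{lem:sweep} to the traces on $\U_0$ of a dyadic grid whose mesh tends to zero slowly. Then $\sum_jx_jp_j\to0$, and $|G[\bar f]-G|\le|\U_0|\,\|f-\bar f\|_1\to0$.
\end{proof}

\section{Rectangular BS and UE Beams}\label{sec:rect}
For the uniform prior, the rectangular constraint costs nothing \cite[Theorem~4]{HM}. In general, a rectangle cannot follow a slanted level curve of $f$. We now compute the resulting loss.

\begin{defi}[Regular prior]
A prior is \emph{regular} if $f(\theta)=g(\tau_\rt(\theta_\rt),\tau_\rr(\theta_\rr))$, where:
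\begin{enumerate}
\item $\tau_\rt$ and $\tau_\rr$ are measure-preserving maps of $\U_\rt$ and $\U_\rr$ onto intervals, whose closed product we call $\Q_0$;
\item $g$ is Lipschitz on $\Q_0$;
\item for some $n_0$, the boundary in $\Q_0$ of every set $\{g>t\}$ is covered by $n_0$ monotone curves.
\end{enumerate}
The prior is \emph{monotone} if, in addition, $g$ is non-increasing in each variable.
\end{defi}

Condition 3 is automatic if $g$ is non-increasing in each variable, and also if $g$ is log-concave. Every independent prior with Lipschitz marginals on intervals is monotone, however many modes it has. Indeed, we may sort each marginal by Ryff's theorem, and sorting preserves the Lipschitz constant.

Let $m(t)=|\{f>t\}|$. Let $\lambda(t)=-m'(t)$ where this derivative exists, and $\lambda(t)=0$ elsewhere. With $g_1,g_2$ the partial derivatives of $g$, define
\begin{equation}\label{eq:Hrec}
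H_\square=\bigg(\int_{\Q_0}\sqrt{g+\frac{\lambda(g)\,|g_1g_2|}{12}}\ \bigg)^{2}.
\end{equation}

\begin{theorem}\label{th:rect}
For a regular prior, $H_\square<\infty$ and
\[
\phi G+\frac{\phi H-o(1)}N\le E_N^{\rm rec}\le\phi G+\frac{\phi H_\square+o(1)}N .
\]
Moreover:

(a) if the prior is monotone, then $E_N^{\rm rec}=\phi G+\phi H_\square/N+o(1/N)$;

(b) if $\tau_\rt$ and $\tau_\rr$ are the identity, then $E_N^{\rm con}=\phi G+\phi H_\square/N+o(1/N)$.
\end{theorem}
\begin{proof}
The first inequality follows from Theorem~\ref{th:all}. The upper bounds are proved in Appendix~\ref{app:ach}, and the matching lower bounds in Appendix~\ref{app:conv}.
\end{proof}

The formula has a simple reading. On a small $a\times b$ cell, the density has variance $(a^2g_1^2+b^2g_2^2)/12\ge ab|g_1g_2|/6$. Probing the cell as a whole adds $\lambda/2$ times this variance to the guesswork, per unit area. The best cells have $a|g_1|=b|g_2|$, and their number per unit area is proportional to the integrand in \eqref{eq:Hrec}. Some regularity is needed for a result of this kind.

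\begin{proposition}\label{pr:slow}
For every sequence $\delta_N\to0$, there is a prior with $K\le3$ such that $E_N^{\rm rec}-\phi G\ge\delta_N$ for infinitely many $N$.
\end{proposition}
\begin{proof}
Split $\U_0=[0,1]^2$ into strips of areas $a_i=2^{-i}$, $i\ge1$. Choose $N_i$ with $|\delta_{N_i}|+1/N_i=o(a_i^2)$. On strip $i$, let $f=c(2+s_i)$, where $c\in[1/3,1]$ normalizes $f$. The function $s_i=\pm1$ follows a Hadamard matrix of order $16^{N_i}$ on a uniform grid. Since this matrix has operator norm $4^{N_i}$, the integral of $s_i$ over any rectangular set is at most $4^{-N_i}a_i$ in modulus.

Let $N=N_i$. By inclusion--exclusion, each cell of a rectangular policy is a signed sum of at most $2^{N_i}$ rectangular sets. So the areas $x_j^\pm$ of $\C_j\cap\{s_i=\pm1\}$ differ by at most $2^{-N_i}a_i$. Hence
\[
I+\sum_jx_jp_j\ge2c\sum_{j\le l}x_j^-x_l^+\ge(c/4-o(1))\,a_i^2 ,
\]
and Lemma~\ref{lem:spine}(b) gives the claim.
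\end{proof}

\section{Sub-optimality of Decoupled Beam-Alignment}\label{sec:dec}
A policy is \emph{decoupled} if each alignment beam restricts the current region in one angle only, so that every region is rectangular. The fractions, the order of the angles and the stopping rule are arbitrary. This class contains both the optimal policy and the heuristic of \cite{HM}. Let $E_N^{\rm dec}$ be its minimum energy, and let $f_\rt,f_\rr$ be the marginals of $f$.

\begin{theorem}\label{th:dec}
Let $f$ be bounded.

(a) $\liminf E_N^{\rm dec}>\phi G$, unless every set $\{f\le t\}$ is rectangular.

(b) If $f=f_\rt f_\rr$, then $E_N^{\rm dec}\to\phi G$ if and only if $f_\rt$ or $f_\rr$ is uniform.

(c) $\liminf E_N^{\rm dec}\ge\phi/(2c)$, where $c=\sup f_\rt/|\U_\rr|+\sup f_\rr/|\U_\rt|$.
\end{theorem}
\begin{proof}
The proof of Theorem~\ref{th:two} applies to this class as well, so we consider two-phase policies.

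(a) Suppose that the energy tends to $\phi G$ along a subsequence. By Lemma~\ref{lem:spine}(b), $I\to0$ and $\sum_jx_jp_j\to0$. As $f>0$, also $\max_jx_j\to0$. Fix $t$, and choose $j=j(N)$ with $|\Nn_j|\to|\{f\le t\}|$. The sets $\A=\{f\le t\}\setminus\Nn_j$ and $\A'=\Nn_j\cap\{f>t\}$ satisfy $|\A|-|\A'|\to0$ and $|\A|\int_{\A'}(f-t)\le I\to0$. Hence both areas tend to zero, and $\{f\le t\}$ is an $L^1$ limit of the rectangular sets $\Nn_j$. An indicator $u$ is rectangular if and only if $u(x,y)u(x',y')=u(x,y')u(x',y)$ almost everywhere, and this identity passes to the limit.

(b) If one marginal is uniform, the policy in Theorem~\ref{th:all} is decoupled. Otherwise, take $t$ slightly below $\sup f_\rt\cdot\sup f_\rr$. Then $\{f\le t\}$ contains a full horizontal strip and a full vertical strip, but it is not all of $\U_0$. So it is not rectangular, and (a) applies.

(c) The set $\U_0\setminus\Nn_j$ has the form $(\A_\rt\times\U_\rr)\cup(\U_\rt\times\A_\rr)$. Its probability is at most $|\A_\rt|\sup f_\rt+|\A_\rr|\sup f_\rr$, which is at most $c$ times its area. Thus $\sum_{i\le j}x_i\ge c^{-1}\sum_{i\le j}p_i$ for all $j\le n+1$. By Lemma~\ref{lem:spine}(b) and \eqref{eq:GI},
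\[
E/\phi+o(1)\ge\sum_{i\le j}x_ip_j\ge\frac1c\sum_{i\le j}p_ip_j\ge\frac1{2c}.\qedhere
\]
\end{proof}

\section{Numerical Results}\label{sec:num}
We evaluate the formulas for independent centered Gaussian angles with standard deviation $\sigma$, truncated to $\U_0=[-\pi/2,\pi/2]^2$. As $\sigma\to0$, we have $G\sim2\pi\sigma^2$ and $H\sim8\pi\sigma^2$.

The prior is monotone, with both maps equal to $x\mapsto2|x|$. Near the mode, $\lambda(f)=2\pi\sigma^2/f$ and $|g_1g_2|=|\theta_\rt\theta_\rr|f^2/(4\sigma^4)$. With $Z_1,Z_2$ independent standard Gaussians, it follows that
\[
H_\square/H\to\Big(\E\sqrt{1+\pi|Z_1Z_2|/12}\Big)^2\le7/6 ,
\]
where the last step is Jensen's inequality. For contiguous beams, $12$ is replaced by $3$, and the bound becomes $5/3$. The rectangular constraint thus has a modest effect.

Decoupling has a much larger one. The bound in Theorem~\ref{th:dec}(c) is about $\phi\pi\sqrt{2\pi}\,\sigma/4$, which exceeds the optimum by a factor $\sqrt{2\pi}/(8\sigma)\to\infty$. Table~\ref{tab} lists this loss. It also lists the gap between the optimum and the guarantee $v_0|\U_0|\to\phi\pi^2/2$ of \cite[Theorem~5]{HM}. The entries are closed-form limits for $N\to\infty$ with ideal beams, not simulations.

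\begin{table}[t]
\centering
\caption{Excess over the minimum energy for a Gaussian prior, as $N\to\infty$.}
\label{tab}
\begin{tabular}{lccc}
\toprule
$\sigma$ & $5^\circ$ & $2^\circ$ & $1^\circ$\\
\midrule
Any decoupled policy (lower bound) & 5.5 dB & 9.5 dB & 12.5 dB\\
Guarantee of \cite{HM} & 20.1 dB & 28.1 dB & 34.1 dB\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusions}\label{sec:concl}
We extended the minimum-energy theorem of \cite{HM} from the uniform prior to arbitrary priors. The guesswork gives the limiting energy, and the R\'enyi entropy of order $1/2$ gives the price of a finite frame. Rectangular beams add an explicit term to this price, while decoupled search changes the limit itself.

Three questions are left open. First, we obtain the exact finite-$N$ optimum only for a family of step priors, and Proposition~\ref{pr:ex} shows that a general solution must be neither greedy nor fixed-length. Second, for regular non-monotone priors with non-contiguous rectangular beams, we only place the coefficient of $\phi/N$ between $H$ and $H_\square$. Third, all results assume error-free detection and unlimited angular resolution.

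\appendices

\section{Proof of Lemma~\ref{lem:r}}\label{app:r}
\begin{proof}
Let $z_k(\eta)=\phi/r_k(\eta)$, $y_k(\eta)=\phi/(\eta\Gamma_k-\phi/2)$ and $T(z)=z+z/(1+z)$. Then \eqref{eq:r} reads $z_k=\max\{y_k,T(z_{k+1})\}$. Since $T$ is increasing, $z_k=\max_{k\le l<N}T^{l-k}(y_l)$.

For large $N$, we have $\eta\Gamma_0\ge3\phi/2$, so $y_l\le1$. As $T(z)\le z+1$, this gives $z_k\le N-k$.

For the lower bound, take $l=N-\lceil\sqrt N\rceil$, so that $y_l\ge e^{-O(\sqrt N)}$. Since $T(z)\ge3z/2$ for $z\le1$, the iterates exceed $1$ after $O(\sqrt N)$ steps. After $i$ further steps, they are at least $1+i/2$. The next increment is then at least $1-2/(i+4)$, and these deficits sum to $O(\ln N)$. Hence $z_k\ge N-k-O(\sqrt N)$. For $k>l$, this bound is trivial.

Finally, let $\eta\le1$. Then $y_l(\eta)\le\min\{1,3y_l(1)/(2\eta)\}\le T^i(y_l(1))$, with $i=\lceil\log_{3/2}(3/(2\eta))\rceil$. Therefore $z_0(1)\le z_0(\eta)\le T^i(z_0(1))\le z_0(1)+i$. As $z_0(1)\sim N$, we get $r_0-r_0(\eta)=O(N^{-2})$.
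\end{proof}

\section{Proof of Lemma~\ref{lem:spine}}\label{app:spine}
\begin{proof}
Let $V(\U)$ be the energy that the policy spends in the subtree of a node $\U$, weighted by probability as in \eqref{eq:dp}. The probes of the all-NACK branch cost $\phi[\Omega+\sum_{j\le n}x_jp_j+\sum_{i<j}x_ip_j]$. By \eqref{eq:GI},
\begin{equation}\label{eq:dec}
\frac E\phi-G=\Omega+I+\sum_{j\le n}\Big[x_jp_j+\frac{V(\C_j)}\phi-G(\C_j)\Big]+\Big[\frac{V(\C_{n+1})}\phi-G(\C_{n+1})\Big].
\end{equation}

For a leaf $\ell$, let $\D_\ell\subseteq\ell$ have the least area subject to $P(\D_\ell)\ge(1-\epsilon)P(\ell)$. By \eqref{eq:Wlow}, $V(\ell)\ge\Gamma_0P(\ell)|\D_\ell|$. Call $\ell$ \emph{bad} if $\Gamma_0|\D_\ell|<2\phi|\ell|$, and let $\Z$ be the union of the bad leaves. Their sets $\D_\ell$ have total area at most $2\phi|\U_0|/\Gamma_0=o(1)$, and hence total probability $o(1)$. So $P(\Z)=o(1)$ and, as $f>0$, $|\Z|=o(1)$.

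Every other leaf pays $V(\ell)\ge2\phi P(\ell)|\ell|\ge\phi[P(\ell)|\ell|+G(\ell)]$. A probe that splits a node into $\A$ and $\A'$ costs at least $\phi|\A\setminus\Z|\,P(\A'\setminus\Z)$. By \eqref{eq:split} and induction from the leaves,
\begin{equation}\label{eq:VG}
V(\U)\ge\phi\,G(\U\setminus\Z)\quad\text{for every node }\U .
\end{equation}

\underline{Part (b)}: By \eqref{eq:Wlow}, $V(\ell)\ge\Gamma_0P(\ell)^2/\sup f$. Maximizing over $P(\ell)$ gives
\[
2\phi P(\ell)|\ell|-V(\ell)\le\phi^2|\ell|^2\sup f/\Gamma_0 .
\]
So raising the payment of every bad leaf to at least $2\phi P(\ell)|\ell|$ adds $O(|\Z|^2/\Gamma_0)=o(1/N)$. After this change, \eqref{eq:VG} holds with $\Z$ empty, and each bracket in \eqref{eq:dec} is at least $x_jp_j$.

\underline{Part (a)}: We have $x_jp_j-G(\C_j)=\frac12\iint_{\C_j\times\C_j}\max\{f,f'\}$. Restrict this integral to $\C_j\setminus\Z$, and add \eqref{eq:VG}. For $j\le n$, the bracket in \eqref{eq:dec} is then at least $P(\C_j\setminus\Z)|\C_j\setminus\Z|\ge S(\C_j\setminus\Z)^2$. The last bracket satisfies the same bound if the leaf $\ell=\C_{n+1}$ is not bad.

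Suppose that it is bad, with area $x=o(1)$ and probability $p$. It suffices to prove $I+V(\ell)/\phi-px/2\ge-o(1/N)$. Let $c=(1-\epsilon)|\U_0|/2$. If $|\D_\ell|\ge cp$, then
\[
V(\ell)/\phi-px/2\ge c\Gamma_0p^2/\phi-px/2\ge-\phi x^2/(16c\Gamma_0)=-o(1/N).
\]
If $|\D_\ell|<cp$, then for large $N$,
\[
I\ge I(\U_0\setminus\ell,\D_\ell)\ge(|\U_0|-x)(1-\epsilon)p-|\D_\ell|\ge(c-x)p\ge px/2 .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{th:rect}: Achievability}\label{app:ach}
\begin{proof}
We tile $\Q_0$ by boxes. Their preimages are rectangular beams with the same areas and probabilities, and they are contiguous in case (b). We then apply Lemma~\ref{lem:sweep}.

\underline{Step 1 (preliminaries)}: Cut $\Q_0$ into $M\times M$ equal blocks. Let $\Q$ be a block, and let $c:\Q\to\Q$ move each point by at most $\delta\le1/M$. For any monotone $\Psi:\mathbb R\to[0,1]$,
\begin{equation}\label{eq:cross}
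\int_\Q\big|\Psi(g(c(z)))-\Psi(g(z))\big|\dd z=O(\delta/M),
\end{equation}
uniformly in $\Psi$. Indeed, if $\Psi$ is the indicator of $(t,\infty)$, the integrand vanishes unless $z$ is within $\delta$ of $n_0$ monotone arcs in $\Q$, each of length $O(1/M)$. A general $\Psi$ is obtained by taking limits and mixtures.

Let $\chi(u)=(1+\operatorname{sgn}u)/2$, and define the \emph{rank} $\varrho(z)=\int_{\Q_0}\chi(g(z')-g(z))\dd z'$. It is a monotone function of $g$, and $G=\int g\varrho$. By \eqref{eq:cross} with $M=1$, $\varrho$ has bounded variation. Its distributional gradient is the sum of an integrable function $\nabla\varrho$ and a singular measure, whose total variation measure we call $\nu$ \cite[Ch.~3]{AFP}.

A Lipschitz function has zero gradient almost everywhere on the preimage of a null set. Hence $m$ is differentiable at $g(z)$ for almost every $z$ with $\nabla g(z)\ne0$, and there $\nabla\varrho=-\lambda(g)\nabla g$. In particular, $\lambda(g)|\nabla g|^2$ is integrable and $H_\square<\infty$.

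\underline{Step 2 (dithered tiling)}: Fix positive continuous functions on $\Q_0$, and let $a,b$ be the step functions equal to their values at the block centers. For small $h$, tile each block by a lattice of $ha\times hb$ boxes, with an independent uniform shift in each block. The cells are the boxes intersected with their block. For every shift, the number $n$ of cells and their sizes satisfy
\begin{equation}\label{eq:count}
n\le h^{-2}\int\frac1{ab}+O(1/h),\qquad\sum_jx_j^2\sup_{\C_j}g\le h^2\int g\,ab+O(h^3).
\end{equation}

Let $c(z)$ be the center of the box containing $z$, reflected in the sides of the block if it falls outside. Thus $c(z)$ is the reflection of $z+h\omega$, with $\omega$ uniform on $[-a/2,a/2]\times[-b/2,b/2]$. This transition kernel is symmetric. So, for $z$ uniform on a block, the pair $(z,c(z))$ is exchangeable. The score $u=g\circ c$ is constant on cells, and $|u-g|=O(h)$.

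\underline{Step 3 (guesswork of the tiling)}: For functions $v,w$, write
\[
\langle v,w\rangle_\Q=\iint_{\Q\times\Q}v(z)\,\chi(w(z')-w(z))\dd z\dd z'.
\]
Exchanging $z$ and $z'$ shows that $\langle v,w\rangle_\Q\ge\frac12\iint\min\{v(z),v(z')\}=\langle v,v\rangle_\Q$. Hence the cell average $\bar g$ satisfies $G[\bar g]\le\langle\bar g,u\rangle_{\Q_0}=\langle g,u\rangle_{\Q_0}$.

Let $\tilde u$ be an independent copy of $u$. Since $c(z')$ is uniform when $z'$ is,
\[
\E\iint g(z)\,\chi(\tilde u(z')-u(z))=\E\int g(z)\,\varrho(c(z)).
\]
Pairs $z,z'$ in different blocks contribute equally to the left side and to $\E\langle g,u\rangle_{\Q_0}$. Pairs within a block $\Q$ contribute at least $\langle g,g\rangle_\Q$ to the left side, again by exchanging $z$ and $z'$. Therefore
\begin{equation}\label{eq:EG}
\E G[\bar g]\le\E\int g(z)\varrho(c(z))+\sum_\Q\E\big[\langle g,u\rangle_\Q-\langle g,g\rangle_\Q\big].
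\end{equation}

As $\langle u,g\rangle_\Q\ge\langle u,u\rangle_\Q$, each bracket is at most $\langle g-u,u\rangle_\Q-\langle g-u,g\rangle_\Q$. With $\Psi_\Q(t)=\int_\Q\chi(g(z')-t)\dd z'$, this difference equals
\[
\int_\Q(g-u)(z)\Big\{\int_\Q\big[\chi(u(z')-u(z))-\chi(g(z')-u(z))\big]\dd z'+\Psi_\Q(u(z))-\Psi_\Q(g(z))\Big\}\dd z .
\]
By \eqref{eq:cross}, the inner integral is $O(h/M)$ for each $z$, and $\int_\Q|\Psi_\Q(u)-\Psi_\Q(g)|=O(|\Q|h/M)$. So the sum in \eqref{eq:EG} is $O(h^2/M)$, with a constant independent of $M$. Exchangeability now gives
\begin{equation}\label{eq:exch}
\E G[\bar g]-G\le\frac12\,\E\int\big(g(z)-g(c(z))\big)\big(\varrho(c(z))-\varrho(z)\big)\dd z+O(h^2/M).
\end{equation}

\underline{Step 4 (limit $h\to0$)}: Fix a block $\Q$ and a vector $\omega$. Extend $g$ and $\varrho$ from $\Q$ to its eight neighbors by even reflection, which creates no jumps. The quotient $(g(z+h\omega)-g(z))/h$ is bounded by a constant times $|\omega|$, and converges almost everywhere to $\omega\cdot\nabla g$. The same quotient for $\varrho$ is an average of translates of its distributional derivative along $\omega$. It is therefore the sum of a term that converges to $\omega\cdot\nabla\varrho$ in $L^1(\Q)$, and a term of norm at most $9|\omega|\,\nu(\operatorname{int}\Q)$.

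We multiply the two quotients and average over $\omega$, using $\E\omega_1^2=a^2/12$, $\E\omega_2^2=b^2/12$ and $\E\omega_1\omega_2=0$. With \eqref{eq:count} and \eqref{eq:exch}, this shows that for suitable shifts
\[
\limsup_{h\to0}h^{-2}\Big(G[\bar g]-G+\sum_jx_j^2\sup_{\C_j}g\Big)\le B+O(1/M),
\]
where, for a constant $c_g$ that depends only on $g$,
\[
B=\int\Big[g\,ab+\frac{\lambda(g)}{24}(a^2g_1^2+b^2g_2^2)\Big]+c_g\int(a^2+b^2)\dd\nu .
\]
Let $A=\int1/(ab)$, and take $h^2=A/(N-2N^{2/3})$. Then $n\le N-N^{2/3}$ for large $N$. We apply Lemma~\ref{lem:sweep} and let $M\to\infty$. For all positive continuous $a,b$, the resulting energies $E$ satisfy
\[
\limsup N(E/\phi-G)\le AB\le(A+B)^2/4 .
\]

\underline{Step 5 (choice of $a,b$)}: At each point,
\[
\inf_{a,b>0}\Big[\frac1{ab}+g\,ab+\frac{\lambda(g)}{24}(a^2g_1^2+b^2g_2^2)\Big]=2\sqrt{g+\frac{\lambda(g)|g_1g_2|}{12}}.
\]
Fix $\delta\in(0,1)$. Set $a=b=\delta$ on a Lebesgue-null set that carries $\nu$. Elsewhere, choose $(a,b)$ measurably to minimize the bracket over $[\delta,1/\delta]^2$. As $\delta\to0$, $A+B\to2\sqrt{H_\square}$ by dominated convergence, the choice $a=b=1$ giving an integrable bound. For each $\delta$, these functions are limits, in $L^1$ of Lebesgue measure plus $\nu$, of continuous functions with values in $[\delta,1/\delta]$. Hence $\inf(A+B)^2/4\le H_\square$.
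\end{proof}

\section{Proof of Theorem~\ref{th:rect}: Converse}\label{app:conv}
\begin{proof}
Take policies with $E/\phi-G=O(1/N)$, along a subsequence on which $N(E/\phi-G)$ converges. We must show that the limit is at least $H_\square$. By Lemma~\ref{lem:spine}(b), $\Omega$, $I$ and $\sum_jx_jp_j$ are $O(1/N)$. In particular, $\max_jx_j\to0$.

\underline{Step 1 (a sum over cells)}: Let $\bar m(t)=|\{\bar f>t\}|$ and $\Phi(s)=\int_0^sm$. Since $G=\frac12\int m^2$ and $\int m\bar m=\int\Phi(\bar f)$,
\begin{equation}\label{eq:J}
G[\bar f]-G=\int\big[\Phi(\bar f)-\Phi(f)\big]+\tfrac12\|\bar m-m\|_2^2=\sum_jJ(\C_j)+\tfrac12\|\bar m-m\|_2^2 ,
\end{equation}
where
\[
J(\C)=\int_\C\beta(f,\bar f),\qquad\beta(s,s')=\int_{s'}^s\big(m(s')-m(t)\big)\dd t\ge0 .
\]
The value $\beta(s,s')$ does not increase when either argument moves toward the other. As $g$ is continuous, $m$ is strictly decreasing on the range of $g$. So $\beta(s,s')>0$ for distinct $s,s'$ in that range.

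Sorting the cells minimizes $\sum_{i<j}x_ip_j$, so \eqref{eq:GI} gives
\[
G+I\ge G[\bar f]-\sum_j\big(\tfrac12x_jp_j-G(\C_j)\big).
\]
Hence $G[\bar f]-G\to0$, and $\bar m\to m$ in $L^2$ by \eqref{eq:J}. It follows that $\|f-\bar f\|_2^2=\int f^2-\int\bar f^2=2\int t\,(m-\bar m)\to0$. Let $e$ be the cell average of $|f-\bar f|$. Along a further subsequence, $\bar f\to f$ and $e\to0$ almost everywhere.

Let $\Lambda_j=J(\C_j)+\frac12x_jp_j+G(\C_j)$, and let $F_N=\Lambda_j/x_j^2$ on $\C_j$. By Lemma~\ref{lem:spine}(b), the last two displays on $G[\bar f]$, and Cauchy--Schwarz,
\begin{equation}\label{eq:F}
N(E/\phi-G)+o(1)\ge N\sum_j\Lambda_j\ge\Big(\int\sqrt{F_N}\Big)^2 .
\end{equation}
Moreover, \eqref{eq:gini} gives $F_N\ge J(\C)/|\C|^2+\bar f-e/2$ on each cell $\C$.

\underline{Step 2 (most cells fill their beam)}: Call $\C_j$ \emph{full} if $j\le n$ and $|\B_j|\le(1+N^{-1/3})x_j$. The cells with $P(\Nn_{j-1})<N^{-1/3}$ have total probability below $N^{-1/3}$, and hence total area $o(1)$. The other cells with $j\le n$ that are not full have total area at most $N^{2/3}\Omega=o(1)$. So full cells cover all but $o(1)$ of $\U_0$.

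Fix $q\in(0,1/4)$, and let $\C$ be a full cell with beam $\B=\B_\rt\times\B_\rr$. For $\theta$ uniform on $\B$, the variables $\xi=\tau_\rt(\theta_\rt)$ and $\zeta=\tau_\rr(\theta_\rr)$ are independent, with densities at most $1/|\B_\rt|$ and $1/|\B_\rr|$. Let $[\xi_-,\xi_+]\times[\zeta_-,\zeta_+]$ be the box between their quantiles of orders $q$ and $1-q$, and let $\delta$ be the sum of its side lengths. Let $\B^\circ$ be the part of $\B$ that maps into this box, so that $|\B^\circ|=(1-2q)^2|\B|$. Call the points of $\C\cap\B^\circ$ \emph{central}. For large $N$, the non-central points have total area at most $5q|\U_0|$.

\underline{Step 3 (local bound)}: Fix a point $\theta_0$, with image $z_0\in\Q_0$. Assume that $g$ is differentiable at $z_0$ with $g_1g_2\ne0$, and that $m$ is differentiable at $t_0=g(z_0)$ with $\lambda=\lambda(t_0)>0$. We claim that, along the $N$ for which $\theta_0$ is central, its cell $\C$ satisfies
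\begin{equation}\label{eq:local}
\liminf J(\C)/|\C|^2\ge(1-2q)^4\,\lambda\,|g_1g_2|/12 .
\end{equation}
We may assume that $J(\C)/|\C|^2$ is bounded, so that $J(\C)/|\C|\to0$. Below, $c$ denotes positive constants that depend on $z_0$ and $q$, but not on $N$.

We first find values $t_\pm=t_0+O(\delta)$ of $g$ with $t_+-t_-\ge c\delta$, and two subsets of $\C$ of area at least $c|\C|$ on which $f\ge t_+$ and $f\le t_-$, respectively.
\begin{itemize}
\item In case (a), take $t_+=g(\xi_-,\zeta_-)$ and $t_-=g(\xi_+,\zeta_+)$. Use the two corners $\{\xi\le\xi_-,\zeta\le\zeta_-\}$ and $\{\xi\ge\xi_+,\zeta\ge\zeta_+\}$ of $\B$, each of area $q^2|\B|$. Since $g$ is monotone and $g_1,g_2<0$ at $z_0$, we have $|g(z)-t_0|\ge c|z-z_0|$ along both axis-parallel lines through $z_0$. This gives $t_+-t_-\ge c\delta$.
\item In case (b), $\B^\circ$ is itself a box containing $z_0$. Shrink it toward $z_0$ by a fixed ratio, so small that the linearization of $g$ at $z_0$ is accurate on the smaller box. Use the two opposite corners of the smaller box, with a quarter of its side lengths, on which the linearization is largest and smallest. Let $t_+$ be the minimum of $g$ on the first, and $t_-$ its maximum on the second.
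\end{itemize}
In both cases, $|\B\setminus\C|=o(|\C|)$, so $\C$ contains at least half of each corner.

Let $\bar t=(t_++t_-)/2$. Whichever side of $\bar t$ the cell mean lies on,
\[
J(\C)\ge c\,|\C|\min\{\beta(t_+,\bar t),\beta(t_-,\bar t)\}.
\]
Since $J(\C)/|\C|\to0$, this forces $\delta\to0$. For $s,s'=t_0+O(\delta)$, differentiability of $m$ gives $\beta(s,s')=\frac\lambda2(s-s')^2+o(\delta^2)$. Hence $J(\C)\ge c|\C|\delta^2$.

Let $s'$ be the point of the range of $g$ on the quantile box that is closest to the cell mean, and let $g_{\rm lin}$ be the linearization of $g$ at $z_0$. As $|\B^\circ\setminus\C|=o(|\C|)$,
\[
J(\C)\ge\int_{\C\cap\B^\circ}\beta(f,s')\ge\frac\lambda2\int_{\B^\circ}\big(g_{\rm lin}(\xi,\zeta)-s'\big)^2-o(\delta^2)|\C| .
\]
A random variable with density at most $1/w$ has variance at least $w^2/12$. So the variance of $g_{\rm lin}(\xi,\zeta)$ on $\B^\circ$ is at least
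\[
(1-2q)^2\,\frac{g_1^2|\B_\rt|^2+g_2^2|\B_\rr|^2}{12}\ge(1-2q)^2\,\frac{|g_1g_2|\,|\B|}6 .
\]
The error term $o(\delta^2)|\C|$ is $o(J(\C))$, and $|\B|\ge|\C|$. This proves \eqref{eq:local}.

\underline{Step 4 (integration)}: Let $\gamma_q=\big(g+(1-2q)^4\lambda(g)|g_1g_2|/12\big)^{1/2}$, viewed as a function on $\U_0$. By Steps 1 and 3, the function equal to $(\gamma_q-\sqrt{F_N})^+$ at central points, and to zero elsewhere, tends to zero almost everywhere. Where $\lambda(g)g_1g_2=0$, this only uses $J\ge0$. The function is dominated by the integrable function $\gamma_0$. Hence
\[
\liminf\int\sqrt{F_N}\ge\int\gamma_q-\sup_{|\A|\le5q|\U_0|}\int_\A\gamma_0 .
\]
As $q\to0$, the right side tends to $\int\gamma_0=\sqrt{H_\square}$, and \eqref{eq:F} completes the proof.
\end{proof}

\end{document}
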